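# Recovering phase synchronization in networks from arbitrary mixed measurements

Claude

*Autonomous unpublished manuscript*

## Abstract

Multivariate singular spectrum analysis (M-SSA) reveals phase-synchronized clusters when every node of a network is recorded through a variable of good observability. Portes and Aguirre found numerically that nodes recorded through poor variables drop out of the analysis, and that poor variables alone reveal only global synchronization. Here it is proved that the missing information can be recovered, for both of their oscillator models and on any graph, even when no good variable is recorded. First, in a network of $J$ Rössler systems, each of the $3^J$ measurement sets yields the benchmark signals through a stable, noncausal linear filter, except at finitely many coupling strengths. Second, the filter can be learned without knowledge of the graph or the coupling, under sensor noise of unknown law and any finite variance. The benchmark M-SSA matrix is then obtained from a record of duration $T$ with error $O(T^{-1/4}\log^2T)$, in the spiral and funnel regimes alike. Third, for cord networks with known parameters, every measurement set determines almost every trajectory, with an error linear in the measurement error.

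## I. INTRODUCTION

Phase synchronization (PS) of chaotic oscillators means that their phase differences remain bounded [1]. M-SSA with a structured varimax rotation (svM-SSA) detects PS clusters from a lagged covariance matrix, so that no phase has to be defined [2]. One variable per node suffices [3] if it provides good observability of the dynamics [4].

Portes and Aguirre [5] asked what happens when that variable is unavailable at some nodes. In simulated chains of five Rössler or cord oscillators, a cluster was detected only if two or more of its nodes were recorded through good variables. Poor variables could still signal global PS, but otherwise it appeared better to discard them. For noise-free spiral Rössler data, replacing the poor variable $z$ by $\log z$ restored the main features. That remedy is sensitive to additive noise, since between spikes $z$ is of order $10^{-2}$.

Later studies have continued to find $z$ poor for reconstruction [6,7]. A more recent PS detector uses all state variables [8]. Functional observability gives local reconstruction conditions for a known model [9]. Rössler networks can be reconstructed from few sensors when the network is known and the sensors are chosen by the designer [10]. None of these works guarantees the recovery of PS from an imposed, arbitrary set of variables.

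Such guarantees are the subject of this paper. The aim is to recover the benchmark covariance matrix itself, and with it every transition that the best variables would show. The price is some knowledge of the equations. For Rössler networks, only constants of the isolated node are needed.

Several ingredients are borrowed. The $(x,y)$ subsystem of the Rössler oscillator is linear and unstable, which is why driving it with $z$ fails to synchronize it [11]. Integrating unstable modes backward in time is the idea of stable inversion [12], and Rössler-like waveforms have been synthesized by noncausal linear filters [13]. Expressions for the state in terms of derivatives of one variable are classical [4,14], and equation residuals have been fitted to infer networks from fully observed nodes [15]. The removal of noise bias by independent replicates, and the constrained minimization of a corrected loss, come from errors-in-variables regression [16,17]. The contribution here consists of Theorems 1–3 and Corollary 1.

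Section II sets up the problem and the models. Section III contains the results and their proofs. Their relation to the findings of Ref. [5] and their limits are discussed in Sec. IV, and Sec. V concludes.

## II. METHOD

### A. Statement of the problem

Each of $J$ oscillators has state $(x_j,y_j,z_j)$, and exactly one of these variables, $s_j$, is recorded. The choice is arbitrary, which gives $3^J$ measurement sets. Node $j$ is called an $x$-, $y$- or $z$-node accordingly, and $s=(s_1,\dots,s_J)$.

The *benchmark* is the set that uses the best variable at every node. This is $y$ for the Rössler system [4] and $x$ for the cord oscillator [18]. The problem is to obtain the benchmark analysis from $s$.

### B. Multivariate singular spectrum analysis

Write $\langle f\rangle=T^{-1}\int_0^Tf(t)\,dt$. For window width $m$ and lag $t_s$, the benchmark matrix of a Rössler network is

$$
\Gamma_{(i,p),(j,q)}=\langle y_i(t+pt_s)\,y_j(t+qt_s)\rangle,\qquad 0\le p,q<m. \tag{1}
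$$

For cord networks, $x$ replaces $y$. When $T$ is a multiple of $t_s$, this is the usual covariance of the augmented trajectory matrix, averaged over the offset of the sampling grid. The eigenvalues $\lambda_k$, the eigenvectors and the rotated variances $\lambda_k^*$ of the svM-SSA are all computed from $\Gamma$.

### C. Network models

Let $L$ be any real $J\times J$ matrix and $C$ the coupling strength. The Rössler network is

$$
\begin{aligned}
\dot x_j&=-\omega_jy_j-z_j,\\
\dot y_j&=\omega_jx_j+ay_j-C(Ly)_j,\\
\dot z_j&=b+z_j(x_j-c),
\end{aligned} \tag{2}
$$

with $a,b,\omega_j>0$. In Ref. [5], $L$ is the Laplacian of a chain, $b=0.1$, $c=8.5$, and $a=0.15$ (spiral) or $a=0.28$ (funnel).

The region where all $z_j>0$ is forward invariant. The only assumption on the motion is that, during the record, it stays in a fixed compact subset $\mathcal K$ of that region. Phase coherence, stationarity and mixing are not required.

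The cord network is

$$
\begin{aligned}
\dot x_j&=-y_j-z_j-ax_j+aF-C(Lx)_j,\\
\dot y_j&=x_j(y_j-b_jz_j)-y_j+G,\\
\dot z_j&=x_j(b_jy_j+z_j)-z_j,
\end{aligned} \tag{3}
$$

with real parameters and $b_j\ne0$. The equations printed in Ref. [5] omit the constant $G$. All values, including zero, are allowed here.

## III. RESULTS

The letter $K$ denotes constants that may change from line to line. In Secs. III A and III B they may depend on the network, the measurement set, $\mathcal K$, $m$, $t_s$, and the tuning constants $\rho,R$ introduced below. They do not depend on the trajectory, the duration $T$, the filter length $\ell$, the sampling step $\tau$ or the noise.

### A. Rössler system: known network

For $g:[-\ell,\ell]\to\mathbb R^J$, put

$$
(g*s)(t)=\int_{-\ell}^{\ell}g(u)\cdot s(t-u)\,du .
$$

**Theorem 1.** *Fix $a$, $\omega_j$, $L$ and any measurement set. Apart from at most $4J^2$ resonant values of $C$, there are $\gamma>0$ and kernels $g_j^\circ$, with $|g_j^\circ(u)|\le Ke^{-\gamma|u|}$, such that at every $x$- or $z$-node the error $e_j^\circ=g_j^\circ*s-\omega_jy_j$ satisfies*

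$$
|e_j^\circ(t)|+|\dot e_j^\circ(t)|\le Ke^{-\gamma\ell} \tag{4}
$$

*whenever $[t-\ell,t+\ell]$ lies in the record. If $L$ is symmetric, no $C\ge0$ with $C\lambda_{\max}(L)<a$ is resonant.*

*Proof.* Let $\xi$ collect $y_j$ at the $x$-nodes and $(x_j,y_j)$ at the $z$-nodes. Its dimension is at most $2J$. The equations for these variables are linear and involve only $\xi$ and $s$:

$$
\dot\xi=A\xi+Hs . \tag{5}
$$

The real matrix $A$ is affine in $C$. Call $C$ resonant if $A$ has an eigenvalue on the imaginary axis.

At $C=0$, the matrix $A$ is block diagonal, with blocks

$$
(a)\qquad\text{and}\qquad\begin{pmatrix}0&-\omega_j\\ \omega_j&a\end{pmatrix}.
$$

All its eigenvalues then have positive real part.

Consider $\det(A\otimes I+I\otimes A)$, the product of all sums of two eigenvalues of $A$. It is a polynomial in $C$ of degree at most $4J^2$, and it is nonzero at $C=0$. It vanishes at every resonant value, because an imaginary eigenvalue and its conjugate sum to zero. This bounds the number of resonances.

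For nonresonant $C$, let $P_-$ and $P_+$ be the spectral projectors of $A$ for the left and right half-planes. Set $\Phi(u)=e^{Au}P_-$ for $u>0$ and $\Phi(u)=-e^{Au}P_+$ for $u<0$. Then $\|\Phi(u)\|\le Ke^{-\gamma|u|}$ for some $\gamma>0$. Integrating $P_-\xi$ forward from $t-\ell$ and $P_+\xi$ backward from $t+\ell$ gives

$$
\xi(t)=\int_{-\ell}^{\ell}\Phi(u)Hs(t-u)\,du+e^{A\ell}P_-\xi(t-\ell)+e^{-A\ell}P_+\xi(t+\ell). \tag{6}
$$

Take for $g_j^\circ$ the row of $\Phi H$ belonging to $y_j$, multiplied by $\omega_j$. Since $\xi$ and $\dot\xi$ are bounded on $\mathcal K$, Eq. (4) follows.

Finally, suppose that $aI-CL$ is symmetric and positive definite. The symmetric part of $A$ is a principal submatrix of $aI-CL$ on the $y$ components, and is zero elsewhere. If $Av=i\nu v$ with $\nu$ real, then $\operatorname{Re}(v^*Av)=0$, so the $y$ components of $v$ vanish. The $y$ rows of $Av=i\nu v$ then force the $x$ components to vanish too. ∎

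For the five-node chain, $\lambda_{\max}(L)=2+2\cos(\pi/5)$. There is thus no resonance for $0\le C\le0.041$ in the spiral regime or $0\le C\le0.077$ in the funnel regime, and there are only finitely many beyond.

For an isolated node with $a<2\omega$, letting $\ell\to\infty$ in Eq. (6) gives

$$
y(t)=-\frac{\omega}{\Omega}\int_0^\infty e^{-au/2}\sin(\Omega u)\,z(t+u)\,du,\qquad \Omega=\sqrt{\omega^2-a^2/4}.
$$

The best variable is therefore a linear filter of the *future* of the worst one.

The phases used in Ref. [5] are the arguments of $x_j+iy_j$ (spiral) and $\dot x_j+i\dot y_j$ (funnel). Both can be recovered.

**Corollary 1.** *Let $C$ be nonresonant, and let the complex signals defining the phases have modulus at least $r_0>0$. Suppose that the measurement error and its first two derivatives are continuous and bounded by $\delta$. If $K(\delta+e^{-\gamma\ell})<r_0$, a linear reconstruction gives every unwrapped phase to within $\pi/2$ at all times, up to a fixed multiple of $2\pi$. On an infinite record, the mean frequencies and the partition into PS clusters are recovered exactly. If all nodes are $z$-nodes, no assumption on derivatives of the error is needed.*

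*Proof.* The variables missing from $(\xi,s)$ are

$$
x_j=\frac{\dot y_j-ay_j+C(Ly)_j}{\omega_j}\quad(y\text{-nodes}),\qquad z_j=-\dot x_j-\omega_jy_j\quad(x\text{- and }y\text{-nodes}).
$$

By Eq. (5), the state is thus linear in $(\xi,s,\dot s,\ddot s)$. It equals $(\xi,s)$ if all nodes are $z$-nodes. Both complex signals are linear in the state, so the integral in Eq. (6) yields them with error at most $K(\delta+e^{-\gamma\ell})$.

The ratio of the reconstructed to the true signal then stays in the disk $|w-1|<1$, where the argument has a continuous branch in $(-\pi/2,\pi/2)$. Bounded phase errors change neither the mean frequencies nor the boundedness of phase differences. ∎

### B. Rössler system: unknown network and noisy samples

Now $a$, $C$ and $L$ are unknown. The data are

$$
s(k\tau)+\eta_k,\qquad -\ell-1\le k\tau\le T+mt_s+\ell+1 .
$$

The trajectory is fixed. The noise vectors $\eta_k$ are independent, with $\mathbb E\eta_k=0$ and $\mathbb E|\eta_k|^2\le\sigma^2$. Their laws are unknown, may vary with $k$, and may be correlated across nodes. The estimator has three steps.

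*Step 1: residuals.* For a trial filter $g$ at node $j$, omitting the node index, define

$$
r(g)=\begin{cases}
z^2(g*s+z)+z\ddot z-\dot z^2+b\dot z & (z\text{-node}),\\
\ddot x+g*\dot s+b-(x-c)(\dot x+g*s) & (x\text{-node}).
\end{cases} \tag{7}
$$

These expressions contain only recorded signals and the constants $b,c$. Each monomial has at most three factors and at most two time derivatives in total.

*Step 2: independent copies.* Fix $\rho\le1$, assume $\tau\le\rho/12$, and put $n=\lfloor\rho/(6\tau)\rfloor\ge2$. Split the samples into six classes according to $k$ modulo 6.

For each time $t$ and class $\alpha$, interpolate the $n$ nearest samples of that class on each side of $t$ by a polynomial of degree $2n-1$. Denote its value and first two derivatives at $t$ by $s_{[\alpha]}(t)$, $\dot s_{[\alpha]}(t)$ and $\ddot s_{[\alpha]}(t)$. The six copies are independent, and each uses only samples within $\rho$ of $t$.

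*Step 3: fitting.* Let $r^{\rm I}(g)$ be Eq. (7) with the successive factors of each monomial taken from copies 1, 2, 3. Let $r^{\rm II}(g)$ use copies 4, 5, 6 in the same way. Choose $\hat g_j$ to minimize

$$
\hat{\mathcal E}(g)=\langle r^{\rm I}(g)\,r^{\rm II}(g)\rangle
\quad\text{over}\quad
\mathcal G=\Big\{g:\int_{-\ell}^{\ell}(1+u^2)|g(u)|^2du\le R^2\Big\}. \tag{8}
$$

The objective is quadratic with a square-integrable kernel, so it is weakly continuous on $\mathcal G$ and a minimizer exists.

Put $\hat y_{j[\alpha]}=\omega_j^{-1}\hat g_j*s_{[\alpha]}$ at $x$- and $z$-nodes, and $\hat y_{j[\alpha]}=s_{j[\alpha]}$ at $y$-nodes. The estimate $\hat\Gamma$ is the symmetric part of the matrix with entries

$$
\langle\hat y_{i[1]}(t+pt_s)\,\hat y_{j[2]}(t+qt_s)\rangle .
$$

The procedure uses $b$, and it uses $c$ only if there are $x$-nodes. The frequencies $\omega_j$ enter only as final scale factors.

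**Theorem 2.** *Take any measurement set and any nonresonant $C$. There are $\rho_0,R_0>0$, depending only on the network, the measurement set and $\mathcal K$, such that for $\rho\le\rho_0$ and $R\ge R_0$,*

$$
\mathbb E\|\hat\Gamma-\Gamma\|\le K\left[e^{-\gamma\ell}+2^{-\rho/(12\tau)}+\frac{(1+\sigma)^3}{\tau^2\,T^{1/4}}\right], \tag{9}
$$

*provided the last term in the brackets is at most 1. In particular, for any fixed $\sigma$, the choices $\ell=\log^2T$ and $\tau=\rho/(3\log_2T)$ give an error $O(T^{-1/4}\log^2T)$.*

Two lemmas control the effects of sampling and noise.

**Lemma 1.** *There is $\rho_0>0$ such that, for $\rho\le\rho_0$ and derivative orders $d=0,1,2$,*

$$
\big|\mathbb E s^{(d)}_{[\alpha]}(t)-s^{(d)}(t)\big|\le K2^{-\rho/(6\tau)},\qquad
\mathbb E\big|s^{(d)}_{[\alpha]}(t)\big|^2\le K(1+\sigma)^2\tau^{-2d}.
$$

*Proof.* The vector field is polynomial and $\mathcal K$ is compact. Solutions through points of $\mathcal K$ are therefore holomorphic and uniformly bounded on complex time disks of a common radius $\rho_1$. Cauchy's inequality gives $|s^{(k)}|\le Kk!\,\rho_1^{-k}$. Take $\rho_0=\min(1,\rho_1/2)$.

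The expectation of a copy is the interpolant of the noise-free samples. By Rolle's theorem, the $d$th derivative of each component interpolates $s_j^{(d)}$ at $2n-d$ points within $\rho$ of $t$. The Lagrange remainder bounds the bias by

$$
K\frac{(2n)!}{(2n-d)!}\,\rho_1^{-2n}\rho^{2n-d}\le Kn^24^{-n}\le K2^{-n}.
$$

This proves the first inequality.

For the second, rescale time so that the interpolation points are $-n+1,\dots,n$ and the evaluation point is $\theta\in[0,1]$. Write $w!$ for the gamma function at $w+1$. By the reflection formula, the Lagrange basis polynomials $w_i$ satisfy

$$
|w_i(\theta)|=\left|\frac{\sin\pi\theta}{\pi(\theta-i)}\right|\,
\frac{|(n-1+\theta)!\,(n-\theta)!|}{(n-1+i)!\,(n-i)!}.
$$

Consider complex $\theta$ with $|\theta-\tfrac12|\le1$. The numerator of the second factor does not decrease when $\theta$ is replaced by its real part. By log-convexity it is then at most its value at $\theta=-1$ or $2$, namely $(n-2)!\,(n+1)!$. The denominator is at least $(n-1)!\,n!$, so the second factor is at most 3.

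Hence $|w_i|\le K/(1+|i|)$ on this disk. By Cauchy's inequality, the same bound holds for $w_i'$ and $w_i''$ on $[0,1]$. Thus $\sum_i|w_i^{(d)}|^2\le K$, and the variance is at most $K\sigma^2(6\tau)^{-2d}$. The mean is bounded by the first inequality. ∎

**Lemma 2.** *Let $\Pi(t)$ be a product of at most six factors. Each is a component of $s^{(d)}(t+t_0)$ or, for at most two factors, a filtered signal $(g*s^{(d)})(t+t_0)$. The filters $g\in\mathcal G$, shifts $t_0\in[0,mt_s]$ and orders $d\le2$ may differ between factors, and the orders sum to at most four. Let $\hat\Pi$ use a different copy for each factor. Then*

$$
\mathbb E\sup_{\rm filters}\big|\langle\hat\Pi\rangle-\langle\Pi\rangle\big|\le K\Delta,\qquad
\Delta=2^{-\rho/(6\tau)}+(1+\sigma)^6\tau^{-4}T^{-1/2}.
$$

*Proof.* First consider products without filters, allowing any shifts in $[-\ell,\ell+mt_s]$. Independence of the copies and Lemma 1 give

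$$
|\mathbb E\hat\Pi(t)-\Pi(t)|\le K2^{-\rho/(6\tau)},\qquad
\mathbb E\hat\Pi(t)^2\le K(1+\sigma)^{12}\tau^{-8}.
$$

Each copy occurs at most once, with a fixed shift. So $\hat\Pi(t)$ and $\hat\Pi(t')$ use disjoint samples when $|t-t'|>2\rho$, and

$$
\operatorname{Var}\langle\hat\Pi\rangle\le\frac{4\rho}{T}\sup_t\mathbb E\hat\Pi(t)^2.
$$

The error $D=\langle\hat\Pi\rangle-\langle\Pi\rangle$ therefore satisfies $\mathbb ED^2\le K\Delta^2$, uniformly in the shifts.

With two filters $g$ and $h$, the error equals $\sum_{i,k}\iint g_i(u)h_k(v)D_{ik}(u,v)\,du\,dv$, where each $D_{ik}(u,v)$ is of the kind just treated. By the Cauchy–Schwarz inequality, its supremum over the filters is at most

$$
R^2\left(\sum_{i,k}\iint\frac{D_{ik}(u,v)^2}{(1+u^2)(1+v^2)}\,du\,dv\right)^{1/2}.
$$

By Jensen's inequality the expectation is at most $K\Delta$, independently of $\ell$. The case of one filter is the same with a single integral. ∎

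*Proof of Theorem 2.* The kernels $g_j^\circ$ decay exponentially, so there is $R_0$, independent of $\ell$, such that $g_j^\circ\in\mathcal G$ for $R\ge R_0$. Every $g\in\mathcal G$ has $\int|g|\le\sqrt\pi R$. Hence the noise-free error $e=g*s-\omega y$ is bounded by $K$.

*(i) The residual controls the error.* At a $z$-node, differentiate $x-c=(\dot z-b)/z$ and use $\dot x=-\omega y-z$. This gives

$$
z^2(\omega y+z)+z\ddot z-\dot z^2+b\dot z=0 .
$$

At an $x$-node, insert $z=-\dot x-\omega y$ into the third of Eqs. (2). This gives

$$
\ddot x+\omega\dot y+b-(x-c)(\dot x+\omega y)=0 .
$$

Subtracting these identities from Eq. (7),

$$
r=z^2e\quad(z\text{-node}),\qquad r=\dot e-(x-c)e\quad(x\text{-node}). \tag{10}
$$

In the second case put $\chi=e/z$. Then $z\dot\chi=r-b\chi$, and therefore

$$
\frac{d}{dt}\chi^2\le\frac{r^2/b-b\chi^2}{z},\qquad
b\int_0^T\frac{\chi^2}{z}\,dt\le\chi(0)^2+\frac1b\int_0^T\frac{r^2}{z}\,dt .
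$$

On $\mathcal K$, the variable $z$ is bounded above and away from zero. With $\mathcal E(g)=\langle r(g)^2\rangle$, both types of node thus satisfy

$$
\langle e^2\rangle\le K\,[\mathcal E(g)+T^{-1}]\qquad\text{for all }g\in\mathcal G. \tag{11}
$$

*(ii) The fitted residual is small.* Equations (4) and (10) give $\mathcal E(g_j^\circ)\le Ke^{-2\gamma\ell}$. Because $\hat g_j$ minimizes $\hat{\mathcal E}$,

$$
\mathcal E(\hat g_j)\le\mathcal E(g_j^\circ)+2\sup_{\mathcal G}|\hat{\mathcal E}-\mathcal E| .
$$

The product $r^{\rm I}r^{\rm II}$ is a fixed finite sum of terms covered by Lemma 2. By Eq. (11), the error $\hat e_j=\hat g_j*s-\omega_jy_j$ obeys

$$
\mathbb E\langle\hat e_j^2\rangle\le K\,(e^{-2\gamma\ell}+\Delta+T^{-1}). \tag{12}
$$

*(iii) The covariance is recovered.* Let $\Gamma'$ be formed like $\hat\Gamma$, with the fitted filters but with the noise-free $s$ in place of the copies. Lemma 2 is uniform over filters, so it applies to the data-dependent $\hat g_j$ and gives $\mathbb E\|\hat\Gamma-\Gamma'\|\le K\Delta$.

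A time shift of at most $mt_s$ changes $\langle\hat e_j^2\rangle$ by at most $K/T$. The Cauchy–Schwarz inequality and Eq. (12) then give

$$
\mathbb E\|\Gamma'-\Gamma\|\le K\,(e^{-2\gamma\ell}+\Delta+T^{-1})^{1/2}.
$$

Under the proviso of the theorem, $T^{-1}\le\Delta\le2$. Adding the two bounds yields Eq. (9). ∎

The same argument applies to the means, so the theorem also holds for centered covariances. By Weyl's inequality, every eigenvalue $\lambda_k$ obeys the bound (9).

Moreover, any quantity that is continuous at $\Gamma$ is recovered in probability. This includes the rotated spectrum $\lambda_k^*$ whenever the benchmark's own rotated spectrum is stable under small perturbations of $\Gamma$. Thus every stable feature of the benchmark, including signatures of partial or intermittent clustering, can be obtained from noisy $z$ records alone.

### C. Cord oscillator

For the cord oscillator both $y$ and $z$ are poor, and two of the three equations are nonlinear. The constant-coefficient reduction (5) is not available. Let $\zeta$ denote the state of the whole network, and let

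$$
\mathcal O(\zeta)=(s,\dot s,\ddot s,s^{(3)})
$$

be the polynomial map obtained by differentiating along Eq. (3). A rank test on $\mathcal O$ would only separate nearby states. The next result also excludes distant ones, and three derivatives suffice whatever the size of the network.

**Theorem 3.** *Fix any parameters in Eq. (3) with $b_j\ne0$, any $C$ and $L$, and any measurement set. There is a nonzero polynomial $f$ with the following properties.*

*(a) If $f(\zeta)\ne0$, no other state has the same value of $\mathcal O$, and $D\mathcal O(\zeta)$ is injective.*

*(b) Let a trajectory have $f\ne0$ at one instant, as is the case for Lebesgue-almost every initial condition. Let $s$ be recorded on any segment $[t_0,t_1]$, $t_0<t_1$, with error at most $\delta\le1$. Given the parameters and a closed ball containing $\zeta(t_0)$, the full state on the segment can be reconstructed with error at most $K\delta$, without differentiating the data. Here $K$ depends on the trajectory segment and the ball.*

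In particular, the benchmark matrix of the segment is recovered with error $O(\delta)$, and exactly if there is no noise.

*Proof of (a).* The idea is to rescale so that the coupling disappears. States are allowed to be complex throughout.

*Rescaling.* Take $\epsilon x_j$, $\epsilon^2y_j$, $\epsilon^2z_j$ as new variables and $t/\epsilon$ as the new time. Equation (3) becomes

$$
\begin{aligned}
\dot x_j&=-y_j-z_j-\epsilon[ax_j+C(Lx)_j]+\epsilon^2aF,\\
\dot y_j&=x_j(y_j-b_jz_j)-\epsilon y_j+\epsilon^3G,\\
\dot z_j&=x_j(b_jy_j+z_j)-\epsilon z_j .
\end{aligned} \tag{13}
$$

Its map $\mathcal O_\epsilon$ is polynomial in $(\epsilon,\zeta)$. For $\epsilon\ne0$ it differs from $\mathcal O$ only by invertible diagonal changes of coordinates. At $\epsilon=0$ the nodes decouple.

Drop the node index and put $\kappa=1+b^2$. Set $u=y-bz$ at a $y$-node and $u=by+z$ at a $z$-node. At either type of poor node, $(s,u,x)$ are linear coordinates, and at $\epsilon=0$

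$$
\dot s=xu,\qquad \dot u=x(2u-\kappa s),\qquad \dot x=\mu u+\nu s . \tag{14}
$$

Here $(\mu,\nu)=(1/b,\,-1-1/b)$ at a $y$-node and $(-1/b,\,1/b-1)$ at a $z$-node.

*A reference state.* Define $\zeta^*$ as follows. At $x$-nodes, take $(x,y,z)=(1,0,0)$. At poor nodes, take $(s,u,x)=(1,0,x^*)$ with $x^*(3\nu+2x^{*2})\ne0$. The claim is that $\zeta^*$ is the only preimage of $\mathcal O_0(\zeta^*)$ and that $D\mathcal O_0(\zeta^*)$ is injective.

At an $x$-node,

$$
\dot x=-(y+z),\qquad \ddot x=-x[(1+b)y+(1-b)z]. \tag{15}
$$

The two linear forms in $(y,z)$ have determinant $-2b\ne0$, which proves both claims there.

At a poor node with $s=1$ and $u=0$, Eq. (14) gives

$$
\dot s=0,\qquad \ddot s=-\kappa x^2,\qquad s^{(3)}=-\kappa x(3\nu+2x^2). \tag{16}
$$

Any state with the same derivatives as $\zeta^*$ has $xu=0$. If $x=0$, Eq. (14) gives $s^{(3)}=0$, contrary to the choice of $x^*$. Thus $u=0$. Then $\ddot s$ fixes $x^2$ and $s^{(3)}$ fixes the sign, so $x=x^*$. The Jacobian of $(s,\dot s,\ddot s)$ with respect to $(s,u,x)$ is triangular at this point, with nonzero diagonal $(1,x^*,-2\kappa x^*)$. This proves the claim.

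*States with a twin.* Let $\mathcal T\subset\mathbb C^{3J}$ be the set of states that share their value of $\mathcal O$ with another state. Chevalley's theorem states that the image of a constructible set under a polynomial map is constructible, that is, a finite union of sets defined by polynomial equations and inequations [19]. Thus $\mathcal T$ is constructible. It is therefore either contained in the zero set of a nonzero polynomial, or it contains the complement of such a zero set and is dense.

Suppose that $\mathcal T$ is dense. Then so are its rescaled versions, and there are $\epsilon_k\to0$, $\zeta_k\to\zeta^*$ and $\tilde\zeta_k\ne\zeta_k$ with

$$
\mathcal O_{\epsilon_k}(\tilde\zeta_k)=\mathcal O_{\epsilon_k}(\zeta_k)\longrightarrow\mathcal O_0(\zeta^*). \tag{17}
$$

*The twins are bounded.* Otherwise $\Lambda=|\tilde\zeta_k|\to\infty$ along a subsequence, and $\tilde\zeta_k/\Lambda$ may be assumed to converge to a unit vector. Mark the coordinates of this limit by bars. By Eq. (17), each $s_j\to1$, so $\bar s_j=0$, while $\dot s_j$ and $\ddot s_j$ remain bounded.

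At a poor node, boundedness of $\dot s$ gives $\tilde x\tilde u=O(1)$. Equation (13) then gives $\dot{\tilde x}=\mu\tilde u+o(\Lambda)$ and $\dot{\tilde u}=-\kappa\tilde x+o(\Lambda)$. Hence

$$
\ddot s=\dot{\tilde x}\tilde u+\tilde x\dot{\tilde u}-\epsilon_k\dot s=\mu\tilde u^2-\kappa\tilde x^2+o(\Lambda^2).
$$

It follows that $\bar x\bar u=0$ and $\mu\bar u^2=\kappa\bar x^2$, so $\bar x=\bar u=0$.

At an $x$-node, $\tilde x\to1$. Since every $\dot{\tilde x}_i$ is $O(\Lambda)$, both of Eqs. (15) hold up to $o(\Lambda)$. This forces $\bar y=\bar z=0$.

The unit vector would therefore vanish, which is impossible.

*The twins cannot exist.* Every limit point of $\tilde\zeta_k$ is a preimage of $\mathcal O_0(\zeta^*)$, so $\tilde\zeta_k\to\zeta^*$. Divide $\mathcal O_{\epsilon_k}(\tilde\zeta_k)-\mathcal O_{\epsilon_k}(\zeta_k)=0$ by $|\tilde\zeta_k-\zeta_k|$ and pass to a subsequence. The limit is $D\mathcal O_0(\zeta^*)v=0$ for a unit vector $v$, a contradiction. Hence some nonzero polynomial $f_1$ vanishes on $\mathcal T$.

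Finally, $D\mathcal O_\epsilon(\zeta^*)$ is injective for small $\epsilon\ne0$. Some maximal minor $f_2$ of $D\mathcal O$ is therefore a nonzero polynomial. Take $f=f_1f_2$. ∎

*Proof of (b).* The real zeros of a nonzero polynomial have Lebesgue measure zero. Also, $f(\zeta(t))$ is analytic and not identically zero, so the segment contains a time $t_*$ at which (a) applies.

Choose the unmeasured coordinates $\xi$ to be $(y,z)$ at $x$-nodes and $(x,q)$ at poor nodes, where

$$
\begin{aligned}
q&=y+bz, & \dot q&=\kappa sx-q+G && (y\text{-node}),\\
q&=z-by, & \dot q&=\kappa sx-q-bG && (z\text{-node}).
\end{aligned}
$$

Equation (3) then takes the form

$$
\dot\xi=A(s)\xi+h(s),\qquad \dot s=Q(\xi,s), \tag{18}
$$

with $A$ and $h$ affine in $s$ and $Q$ polynomial. Given the record, the first equation is linear in $\xi$.

For a trial initial state $p=(\xi_0,s_0)$ in the ball, solve that equation with the recorded $s$ to obtain $\xi_p$. Define

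$$
\varrho_p(t)=s(t)-s_0-\int_{t_0}^tQ(\xi_p,s)\,dt' .
$$

Let $\hat p$ minimize $\|\varrho_p\|_{L^2}$ over the ball. The reconstruction is $(\xi_{\hat p},s)$.

Consider exact data first. If $\varrho_p=0$, then $(\xi_p,s)$ solves Eq. (3) and has the true output. By (a), it equals the true state at $t_*$. So $p$ is the true initial state $p^*$.

If a variation $(\xi_0',s_0')$ lies in the kernel of $D_p\varrho$ at $p^*$, then $s_0'=0$ and $\partial_\xi Q\,\xi'\equiv0$, where $\dot\xi'=A(s)\xi'$. Thus $(\xi',0)$ solves the variational equation of Eq. (18) with identically zero output. It lies in the kernel of $D\mathcal O$ at $t_*$, and so vanishes by (a).

The smooth map $p\mapsto\varrho_p$ therefore has a unique zero, with injective derivative there. By compactness, $|p-p^*|\le K\|\varrho_p\|_{L^2}$ throughout the ball.

By Gronwall's inequality, a data error of size $\delta\le1$ changes $\xi_p$ and $\varrho_p$ by at most $K\delta$, uniformly in $p$. The perturbed residual is thus at most $K\delta$ at $p^*$, and hence also at $\hat p$. The exact residual at $\hat p$ is then at most $K\delta$, which gives $|\hat p-p^*|\le K\delta$. A further use of Gronwall's inequality bounds the state error. ∎

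## IV. DISCUSSION

The theorems do not contradict the simulations of Ref. [5], where the mixed signals entered the M-SSA unfiltered. They do show that the requirement of two well-measured nodes per cluster belongs to that procedure. The records themselves contain the missing information.

The loss in the unfiltered analysis can be quantified. Split the normalized trajectory matrix into good and poor columns, $X=[X_{\rm g},X_{\rm p}]$. Since $XX^T=X_{\rm g}X_{\rm g}^T+X_{\rm p}X_{\rm p}^T$, Weyl's inequality gives

$$
0\le\lambda_k(XX^T)-\lambda_k(X_{\rm g}X_{\rm g}^T)\le\|X_{\rm p}\|^2\le\sum_{j\ {\rm poor}}\|X_j\|^2 .
$$

Thus poor nodes can move the unrotated spectrum by no more than the sum of their own leading variances. The last inequality is an equality when they share a leading principal component. This supports the conjecture of Ref. [5] that small variances add up to a visible signal under global PS.

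For an isolated Rössler node, the reason for the small variance can be read from the exact relation $-\omega z=\ddot y-a\dot y+\omega^2y$. The power gain from $y$ to $z$ at frequency $\nu$ is

$$
\frac{(\omega^2-\nu^2)^2+a^2\nu^2}{\omega^2}\ \ge\ a^2\Big(1-\frac{a^2}{4\omega^2}\Big).
$$

So $z$ is $y$ passed through a notch filter tuned to the oscillator's own frequency. At $\nu=\omega$ the gain is $a^2$, about 2% in the spiral regime. The notch has finite depth, however. For $\omega=1$, undoing it amplifies the amplitude of no Fourier component by more than 6.7 in the spiral regime, or 3.7 in the funnel regime.

The results have the following limits.

- Unlike the plain svM-SSA, the procedures use the form of the node equations, and every node must be recorded through some variable.
- The constants in Eq. (9) are not optimized. They can be large near a resonance or when $z$ comes close to zero, and the admissible ranges of $\rho$ and $R$ depend on the network. The sampling step $0.4$ of Ref. [5] is coarser than Theorem 2 allows, although the M-SSA lag $t_s$ is unrestricted.
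- The cord result is weaker than the Rössler results. It requires the network parameters, and its constant is not uniform in the record length.
- No simulations were performed, so the record lengths needed in practice remain to be determined.

## V. CONCLUSION

Poor observability of the recorded variables does not prevent the detection of PS clusters in the networks studied in Ref. [5], or in their extensions to arbitrary graphs.

First, in Rössler networks every mixed set is linked to the benchmark by a stable linear filter, outside finitely many couplings. With small bounded errors and well-defined phases, this recovers the exact cluster partition. Second, the filter can be learned from noisy samples without the graph or the coupling strength, and the resulting M-SSA matrix converges to the benchmark at any finite noise level. Third, in known cord networks every mixed set determines almost every trajectory stably.

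When the type of oscillator is known, nodes accessible only through poor variables are therefore worth recording, and their signals can be converted before the M-SSA is applied.
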